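# Zero entropy and orbit gluing: the threshold $n\log_2 n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a zero-entropy system whose orbit segments can be glued with bounded gaps is a minimal rotation. We extend this classification to gaps that grow with the segment length $n$, up to order $n\log n/(\log\log n)^\delta$. In this range the entropy vanishes exactly when every orbit performs the gluing by itself. For subshifts the same holds for gaps up to $c\,n\log_2 n$ with any $c<1$, and it fails for gaps $(1+o(1))\,n\log_2 n$. We also answer a question of Sun: with sublinear gaps, zero entropy implies uniform rigidity, but no unbounded gap bound implies equicontinuity.

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $(X,d)$, with topological entropy $h(f)$. Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. We compare two quantities with values in $\{0,1,\dots,\infty\}$.

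* The **gluing time** $G(n,\varepsilon)$ is the least $M$ with the following property. For every sequence $x_1,x_2,\dots$ in $X$ there are $z\in X$ and integers $0=s_1<s_2<\cdots$ such that
$$n\le s_{j+1}-s_j\le n+M,\qquad d_n(f^{s_j}z,x_j)\le\varepsilon\qquad(j\ge1).$$
We say that $z$ *traces* the sequence, with *tracing times* $s_j$.
* The **waiting time** $W(n,\varepsilon)$ is the least $M$ such that for all $x,y\in X$ there is $0\le t\le M$ with $d_n(f^tx,y)\le\varepsilon$.

We always have $G\le W$: start at $z=x_1$ and, after each segment, wait for the next one to appear. There is no reverse inequality in general. For the full shift and small $\varepsilon$, $G$ is bounded and $W=\infty$.

### Previous results

The *gluing orbit property* asks that segments of arbitrary lengths be $\varepsilon$-traced with gaps bounded in terms of $\varepsilon$. It implies $G(n,\varepsilon)=O(1)$. Building on [S1], Sun [S2] proved that a system has this property and zero entropy if and only if it is minimal and equicontinuous.

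Three successively weaker properties allow sublinear gaps.

* The *tempered gluing orbit property* [S4] allows a gap of at most $L_\varepsilon(n)=o(n)$ before a segment of length $n$.
* The *strict approximate product property* [S3] says that $G(n,\varepsilon)=o(n)$ for every $\varepsilon$.
* The *approximate product property* [PS] is equivalent to $\bar G(n,\varepsilon)=o(n)$ for every $\varepsilon$. Here $\bar G$ and $\bar W$ are defined like $G$ and $W$, using $\bar d_n(x,y)=\frac1n\sum_{i<n}d(f^ix,f^iy)$ in place of $d_n$.

The best results I know for these classes are in [S3]. Under the approximate product property, zero entropy is equivalent to unique ergodicity. Under the strict version it is also equivalent to minimality. After Theorem 1.3 of [S3], Sun asks whether zero entropy implies uniform rigidity or equicontinuity under either of the first two properties. (*Uniform rigidity* means that $f^{p_k}\to\mathrm{id}$ uniformly for some $p_k\ge1$.)

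### New results

Implied constants may depend on $\varepsilon$.

**Theorem A.** *Assume one of the following.*

**(H1)** *There is $\delta>0$ such that $G(n,\varepsilon)=O\big(n\log n/(\log\log n)^\delta\big)$ for every $\varepsilon>0$.*

**(H2)** *$X$ is totally disconnected and $\limsup_{n}G(n,\varepsilon)/(n\log_2n)<1$ for every $\varepsilon>0$.*

*Then the following are equivalent:*

(a) *$h(f)=0$;*

(b) *$f$ is minimal;*

(c) *$f$ is uniquely ergodic;*

(d) *$W(n,14\varepsilon)\le19\,G(n,\varepsilon)$ for all $n\ge1$ and $\varepsilon>0$.*

**Corollary.** *Let $g(n)=O\big(n\log n/(\log\log n)^\delta\big)$ for some $\delta>0$. A system has zero entropy and satisfies $G(n,\varepsilon)=O(g(n))$ for every $\varepsilon$ if and only if $W(n,\varepsilon)=O(g(n))$ for every $\varepsilon$.*

The case $g=1$ gives Sun's theorem (see §4). The case $g(n)=n$ says that the zero-entropy subshifts with linear gluing time are exactly the linearly recurrent subshifts of [DHS].

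The next theorem shows that one cannot take $\delta=0$ in (H1), or replace "$<1$" by "$\le1$" in (H2).

**Theorem B.** *There is a zero-entropy subshift with two fixed points such that $G(n,\varepsilon)\le(1+o(1))\,n\log_2n$ for every $\varepsilon>0$.*

Thus the threshold is exact for totally disconnected spaces. For general spaces I do not know what happens between (H1) and $n\log_2n$.

The last two theorems classify the sublinear case and answer both parts of Sun's question.

**Theorem C.**

1. *The following are equivalent: zero entropy with the tempered gluing orbit property; zero entropy with the strict approximate product property; $W(n,\varepsilon)=o(n)$ for every $\varepsilon$. Every such system is uniformly rigid.*
2. *A system has zero entropy and the approximate product property if and only if $\bar W(n,\varepsilon)=o(n)$ for every $\varepsilon$.*

**Theorem D.** *Let $g$ be nondecreasing and unbounded. There is a real-analytic diffeomorphism of $\mathbb T^2$, weakly mixing with respect to an invariant analytic area form, such that for every $\varepsilon$ we have $W(n,\varepsilon)\le g(n)$ for all large $n$.*

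For $g(n)=o(n)$ this map has zero entropy and the tempered gluing orbit property, but it is not equicontinuous.

### Conventions and two basic facts

A *segment* of length $l$ is a sequence $(x,fx,\dots,f^{l-1}x)$. Two segments of equal length are *$\eta$-close* if corresponding terms are at distance at most $\eta$.

**(F1)** *If $f$ is minimal, then $W(n,\varepsilon)\le n+G(n,\varepsilon)-1$.* Indeed, suppose $G=G(n,\varepsilon)$ is finite. An orbit tracing $y,y,y,\dots$ lies in the closed set $\bigcup_{t<n+G}\{x:d_n(f^tx,y)\le\varepsilon\}$. By minimality this set is $X$.

**(F2)** *If $W(n,\varepsilon)=e^{o(n)}$ or smaller for every $\varepsilon$, then $f$ is minimal and $h(f)=0$.* Indeed, for every $x$ the points $x,fx,\dots,f^{W(n,\varepsilon)}x$ form an $(n,\varepsilon)$-spanning set.

## 2. Zero entropy produces an orbit that sees every segment

The following result needs no growth assumption.

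**Proposition 2.1.** *Suppose $h(f)=0$ and $b:=n+G(n,\varepsilon)<\infty$. Then there is $z\in X$ such that, for every $y\in X$, every $b$ consecutive nonnegative integers include some $t$ with $d_n(f^tz,y)\le\varepsilon$.*

*Proof.* Fix $y_1,\dots,y_m\in X$, $\eta>0$ and an integer $T\ge b$. By compactness it suffices to find $z$ with the stated property for these $m$ points, with $\varepsilon+\eta$ in place of $\varepsilon$, and for times in $[0,T)$.

Put
$$J=2m(2b+1),\qquad L_j=T(2mb)^j,\qquad \Lambda=L_{J+1}.$$
For $1\le j\le J$, let the block $B_j$ consist of the first $2\Lambda$ terms of the periodic sequence
$$\big(y_1^{L_j}y_2^{L_j}\cdots y_m^{L_j}\big)^\infty,$$
where exponents denote repetition. For each $u\in\{1,\dots,J\}^k$ choose a point $z_u$ and tracing times for a sequence beginning with $B_{u_1}\cdots B_{u_k}$. The *span* of a run of consecutive terms is the integer interval from its first to its last tracing time.

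*Finding blocks that overlap in time.* Suppose the span of the $i$-th block starts at $s$. Then it contains the interval $[c_i\Lambda,(c_i+1)\Lambda)$, where $c_i=\lceil s/\Lambda\rceil$. We have $c_1=0$ and $0\le c_{i+1}-c_i\le2b$. So there are at most $(2b+1)^k$ possible sequences $(c_i)$.

Since $h(f)=0$, for large $k$ we can partition $X$ into at most $2^k$ sets of $d_{2\Lambda bk+n}$-diameter at most $\eta$. Hence there is a set $\mathcal U$ of at least
$$\frac{J^k}{2^k(2b+1)^k}=m^k$$
words $u$ that share the same sequence $(c_i)$ and whose points $z_u$ lie in the same partition element. Some coordinate $i$ takes at least $m$ values $j_1>\dots>j_m$ on $\mathcal U$. Choose $u(r)\in\mathcal U$ with $i$-th coordinate $j_r$, and set $Q_0=[c_i\Lambda,(c_i+1)\Lambda)$.

*Nesting the runs.* An interval of at least $L_{j+1}=2mbL_j$ integers inside the span of a block $B_j$ contains at least $2mL_j$ consecutive tracing times. It therefore contains the span of a complete run $y_r^{L_j}$, for any prescribed $r$.

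Applying this successively gives $Q_0\supset Q_1\supset\dots\supset Q_m$, where $Q_r$ is the span of a run $y_r^{L_{j_r}}$ traced by $z_{u(r)}$. The induction continues because $|Q_r|\ge L_{j_r}\ge L_{j_{r+1}+1}$.

Now $|Q_m|\ge T$. For each $r$, any $b$ consecutive integers in $Q_m$ include a $t$ with $d_n(f^tz_{u(r)},y_r)\le\varepsilon$. For this $t$ we have $d_n(f^tz_{u(1)},y_r)\le\varepsilon+\eta$. Take $z=f^{\min Q_m}z_{u(1)}$. ∎

## 3. Zero entropy implies minimality

The base $2$ in the threshold comes from the following packing lemma. It is akin to Shannon's bound for binary codes and to the interval-splitting inequality of de Bruijn and Erdős [BE]. In this lemma, intervals are real and $|\cdot|$ is Lebesgue measure.

**Lemma 3.1.** *Let $\Omega>1$, let $A\subset(0,\infty)$ be nonempty and compact, and put $w=\int_A\frac{dr}{r\ln2}$. Let $Q$ be a bounded interval with $|Q|\ge\Omega\max A$, and let $T\subset Q$ be measurable. Suppose that for each $r\in A$, every subinterval of $Q$ of length at least $\Omega r$ contains an interval of length $r$ lying in $T$. Then*
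$$\frac{|T|}{|Q|}\ge\frac{w}{\Omega+w+1}.$$

*Proof.* Let $F(x)=\int_{A\cap(0,x]}\frac{dr}{r\ln2}$. We show, by induction on $\lfloor|P|/\min A\rfloor$, that every interval $P\subset Q$ of length $\Omega x$ satisfies
$$(\Omega+w+1)\,|T\cap P|\ge\Omega xF(x).$$
The case $P=Q$ is the lemma.

If $x<\min A$, then $F(x)=0$. Otherwise let $r=\max(A\cap(0,x])$, and remove from $P$ an interval of length $r$ lying in $T$. Two intervals remain, of lengths $\Omega x_1$ and $\Omega x_2$, with $x_1+x_2=x-r/\Omega$.

Put $u_i=\min(x_i/r,1)$, so that $u_1+u_2\ge1-1/\Omega$. Since $A$ misses $(r,x]$,
$$x_i\big(F(x)-F(x_i)\big)\le r\,u_i\log_2(1/u_i).$$
By concavity, $u\log_2(1/u)\le\frac12-\theta(u-\frac12)$ on $[0,1]$, where $\theta=1/\ln2-1\in(0,1)$. Therefore
$$\Omega xF(x)-\sum_{i=1}^2\Omega x_iF(x_i)=rF(x)+\Omega\sum_{i=1}^2x_i\big(F(x)-F(x_i)\big)\le r(w+\Omega+1).$$
Applying the induction hypothesis to the two remaining intervals completes the proof. ∎

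**Proposition 3.2.** *Under (H1) or (H2), if $h(f)=0$ then $f$ is minimal.*

The idea is that a segment which sees everything at several scales contains a subsegment which sees everything at an even larger number of smaller scales. Non-minimality limits that number.

*Proof.* Hypothesis (H2) does not depend on the compatible metric, so in that case we take $d$ to be an ultrametric. Suppose $f$ is not minimal. Choose $x_0,y_0\in X$ and $\rho>0$ with $d(f^tx_0,y_0)>2\rho$ for all $t\ge0$.

*Parameters.*

* Under (H1), fix an integer $i_*$ with $i_*\delta/2>1$. Put $\varepsilon=\rho/(i_*+1)$, $q=2$, $\kappa=1/4$ and $\omega_j=j/(\log j)^{\delta/2}$.
* Under (H2), put $\varepsilon=\rho$ and choose $c<1$ larger than the corresponding limsup. Choose $q\in(1,2]$ and $\kappa\in(0,1/4]$ with $1-3\kappa>cq^3$. Put $\omega_j=cj\log_2q$.

Let $n_j=\lceil q^j\rceil$ and $b_j=\omega_jq^j$. In both cases there is $j_0$ such that, for $j\ge j_0$, the sequence $\omega_j$ is increasing,
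$$\sqrt j\le\omega_j\le j,\qquad\text{and}\qquad b_j\ge2n_j+G(n_j,\varepsilon).$$

Call a segment *$(j,\eta)$-rich* if each of its subsegments of length at least $b_j$ contains an $\eta$-close copy of every segment of length $n_j$ of the system. By Proposition 2.1, for each $j\ge j_0$ there is a point $z_j$ all of whose orbit segments are $(j,\varepsilon)$-rich.

Call a nonempty finite set $I$ of integers $\ge j_0$, with maximum $J$, *$\eta$-admissible* if some segment of length at least $4b_J$ is $(j,\eta)$-rich for all $j\in I$. Every singleton $\{j\}$ with $j\ge j_0$ is $\varepsilon$-admissible.

**Step 1.** *If $I$ is $\eta$-admissible with maximum $J$, and $\eta\le\rho$, then*
$$q^j>q^J/J\quad(j\in I),\qquad\text{and hence}\qquad|I|\le1+\log_qJ.\tag{1}$$

A witnessing segment contains an $\eta$-close copy of the first $n_J$ points of the orbit of $x_0$. All points of this copy are at distance more than $\rho$ from $y_0$. By $(j,\eta)$-richness, the copy has length less than $b_j$. Thus $q^J\le n_J<b_j\le Jq^j$.

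**Step 2.** *Let $I$ be $\eta$-admissible with $\eta\le\rho$. If $J=\max I$ exceeds a constant depending only on the parameters, then there is an $\eta'$-admissible set $I'\subset[\kappa J,(1-\kappa)J]$ with*
$$|I'|\ge\lambda_J|I|,\qquad\lambda_J=\frac{(1-3\kappa)J\log_2q}{q^3\omega_J}.$$
*Here $\eta'=\eta+\varepsilon$ under (H1), and $\eta'=\max(\eta,\varepsilon)$ under (H2).*

Take a witnessing segment of length $L\ge4b_J$, indexed by $[0,L)$. Put $\ell=\lceil4Jq^{(1-\kappa)J}\rceil$. By (1), for large $J$ we have $\ell\le q^j-q^{j-1}$ for all $j\in I$. For each integer $k\in[\kappa J,(1-\kappa)J]$, let $T_k$ be the set of positions at which a $(k,\eta')$-rich subsegment of length $\ell$ begins.

Let $j\in I$. Every subsegment of length at least $b_j$ contains an $\eta$-close copy of the first $n_j$ points of the orbit of $z_k$. This copy is $(k,\eta')$-rich. So the subsegment contains at least $n_j-\ell+1\ge q^{j-1}$ consecutive positions of $T_k$.

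Apply Lemma 3.1 with
$$Q=[0,L],\qquad T=T_k+[0,1),\qquad A=\bigcup_{j\in I}[q^{j-2},q^{j-1}],\qquad\Omega=q^3\omega_J.$$
To check its hypotheses, note first that $\Omega\max A=q^2b_J\le L$. Also, for $r\in[q^{j-2},q^{j-1}]$ we have $\Omega r\ge qb_j\ge b_j+2$. So a real interval of length $\Omega r$ contains at least $b_j$ consecutive integer cells $[t,t+1)$.

By (1), $w=|I|\log_2q=O(\log J)=o(\Omega)$. Summing over $k$ gives, for large $J$,
$$\frac1L\sum_k\#T_k\ge\frac{((1-2\kappa)J-1)\,w}{\Omega+w+1}\ge\lambda_J|I|.$$
So some position belongs to $T_k$ for at least $\lambda_J|I|$ values of $k$. These values form an $\eta'$-admissible set, because $\ell\ge4b_k$ for each of them.

**Step 3.** Start with $I=\{J_0\}$, where $J_0$ is large, and iterate Step 2. After $i$ steps the maximum of the set lies in $[\kappa^iJ_0,J_0]$.

Under (H1), $\lambda_J=(\log J)^{\delta/2}/32$. After $i_*$ steps we obtain a $\rho$-admissible set of size at least $c'(\log J_0)^{i_*\delta/2}$, with $c'>0$ independent of $J_0$.

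Under (H2), $\lambda_J=(1-3\kappa)/(cq^3)>1$ is constant and the tolerance stays equal to $\rho$. We may take $\lfloor\log J_0/(2\log(1/\kappa))\rfloor$ steps, since the maxima then stay at least $\sqrt{J_0}$. We obtain a $\rho$-admissible set whose size is at least a fixed positive power of $J_0$.

In both cases this contradicts (1) for large $J_0$. ∎

## 4. Proofs of Theorems A and C

**Lemma 4.1.** *Suppose $h(f)=0$, $M=G(n,\varepsilon)$ and $n>3M$. For all $x,y\in X$ there is an integer $r$ with $|r|\le3M$ such that*
$$\max_{i\in O_r}d(f^{i+r}x,f^iy)\le2\varepsilon,\qquad\text{where } O_r=\{i:0\le i<n,\ 0\le i+r<n\}.$$
*The same holds with $M=\bar G(n,\varepsilon)$ and $\frac1n\sum_{i\in O_r}$ in place of the maximum.*

*Proof.* Otherwise there are $x,y$ and $\gamma>0$ such that the left side exceeds $2\varepsilon+\gamma$ for all $|r|\le3M$. For each $u\in\{x,y\}^k$ choose a tracing point $z_u$ with times $s_j(u)$, and put
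$$c_j(u)=\left\lfloor\frac{s_j(u)-(j-1)n}{3M+1}\right\rfloor.$$
This sequence starts at $0$, has increments $0$ or $1$, and satisfies $c_k\le k/3$. The number of such sequences is at most
$$\sum_{i\le k/3}\binom ki\le2^{k/3}(3/2)^k<1.9^k.$$
So at least $(2/1.9)^k$ words share the same sequence $(c_j)$.

Let $u,u'$ be two of them, with $u_j=x$ and $u'_j=y$. Then $r=s_j(u')-s_j(u)$ satisfies $|r|\le3M$. By the triangle inequality, in either version, the orbits of $z_u$ and $z_{u'}$ are more than $\gamma$ apart at some time in $s_j(u')+O_r$. Hence $h(f)\ge\log(2/1.9)/(n+M)>0$, a contradiction. ∎

**Lemma 4.2.** *If $W(m,\eta)\le K$, $k\ge0$ and $k+K<m$, then some $p\in[k,k+K]$ satisfies $\sup_yd(f^py,y)\le3\eta$.*

*Proof.* Fix $x$, and choose $p\in[k,k+K]$ with $d_m(f^px,x)\le\eta$. Given $y$, choose $0\le t\le K$ with $d_m(f^tx,y)\le\eta$. Since $p,t<m$,
$$d(f^py,y)\le d(f^py,f^{p+t}x)+d(f^{p+t}x,f^tx)+d(f^tx,y)\le3\eta.\qquad∎$$

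**Lemma 4.3.** *Every minimal zero-entropy system satisfies $W(n,14\varepsilon)\le19\,G(n,\varepsilon)$.*

*Proof.* We may assume $M=G(n,\varepsilon)<\infty$. If $n\le18M+1$, use (F1). Otherwise put $m=n-6M\ge12M+2$.

A minimal map is surjective, so given $x,y$ we can choose $y'$ with $f^{3M}y'=y$. Lemma 4.1 for $x,y'$ gives $d_m(f^{3M+r}x,y)\le2\varepsilon$ for some $|r|\le3M$. Thus $W(m,2\varepsilon)\le6M$.

Lemma 4.2 now gives $p\in[6M+1,12M+1]$ such that $f^p$ is uniformly $6\varepsilon$-close to the identity. If $m\le i<n$, then $0\le i-p<m$. Hence $d_n\le d_m+12\varepsilon$, and $W(n,14\varepsilon)\le6M$. ∎

The next lemma adapts the standard argument for linearly repetitive systems (cf. [LP]).

**Lemma 4.4.** *If $W(n,\varepsilon)=O(n\log n)$ for every $\varepsilon$, then $f$ is uniquely ergodic.*

*Proof.* Suppose a continuous function $\varphi$ has integrals $\alpha$ and $\alpha+2\gamma$, with $\gamma>0$, for two invariant measures. Choose $\varepsilon$ so that $d(x,y)\le\varepsilon$ implies $|\varphi(x)-\varphi(y)|\le\gamma$.

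Let $a(n)$ be the infimum of the averages of $\varphi$ over segments of length at least $n$. Then $\min\varphi\le a(n)\le\alpha$. Some segment of length $n$ has average at least $\alpha+2\gamma$, and its $\varepsilon$-close copies have average at least $a(n)+\gamma$.

Let $L\ge W(n,\varepsilon)+3n$ be an integer. Every segment with length in $[L,2L)$ contains such a copy with at least $n$ points on each side. Longer segments split into segments with lengths in $[L,2L)$. Hence
$$a(L)\ge a(n)+\gamma n/(2L).$$
Apply this along $n_{k+1}=\lceil Cn_k\log n_k\rceil$, with $C$ and $n_1$ large. Since $\log n_{k+1}\le\log n_k+\log\log n_k+O(1)$, we have $\log n_k=O(k\log k)$. So $\sum n_k/n_{k+1}=\infty$ and $a(n_k)\to\infty$, a contradiction. ∎

**Proof of Theorem A.** Proposition 3.2 gives (a)⇒(b).

Assume (b). By (F1), $W(n,\varepsilon)=O(n\log n)$. Then (a) follows from (F2), (c) from Lemma 4.4, and (d) from Lemma 4.3.

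The implication (d)⇒(a) follows from (F2).

Finally assume (c). Tracing $y,y,\dots$ with some large $n$ gives an orbit that visits the closed $\varepsilon$-ball about $y$ with bounded gaps. So the unique invariant measure gives this ball positive mass, and it therefore has full support. Every nonempty closed invariant set carries this measure, which gives (b). ∎

The Corollary follows from (d), (F2) and $G\le W$.

**Recovering Sun's theorem.** The gluing orbit property and $h(f)=0$ make $W(\cdot,\varepsilon)$ bounded for each $\varepsilon$. By Lemma 4.2, the set of $p$ for which $f^p$ is uniformly $3\varepsilon$-close to the identity then has bounded gaps. This implies equicontinuity. Conversely, a minimal equicontinuous system has bounded $W(\cdot,\varepsilon)$, so segments of any lengths can be glued by waiting.

**Proof of Theorem C.** (1) Tempered gluing implies $G=o(n)$. If also $h(f)=0$, Theorem A gives $W=o(n)$.

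Conversely, let $W=o(n)$. Then $h(f)=0$ by (F2). Segments of lengths $m_1,m_2,\dots$ are glued by waiting at most $W(m_j,\varepsilon)$ before the $j$-th one, and $W$ is nondecreasing in the length. This is tempered gluing. (One can equally bound each gap using the preceding segment: place finitely many segments backwards along a two-sided orbit and use compactness.)

Lemma 4.2 with $k=1$ and large $m$ gives uniform rigidity.

(2) Suppose $h(f)=0$ and $M=\bar G(n,\varepsilon)=o(n)$. Apply the second version of Lemma 4.1 to $f^{3M}x$ and $y$. For large $n$ it gives $t\in[0,6M]$ with
$$\bar d_n(f^tx,y)\le2\varepsilon+3M\operatorname{diam}(X)/n\le3\varepsilon.$$
So $\bar W(n,3\varepsilon)=o(n)$.

Conversely, let $\bar W=o(n)$. The approximate product property holds because $\bar G\le\bar W$. For a Lipschitz function $\varphi$, the $n$-th Birkhoff averages at any two points differ by at most $\varepsilon\operatorname{Lip}(\varphi)+2\|\varphi\|_\infty\bar W(n,\varepsilon)/n$. So $f$ is uniquely ergodic. Then $h(f)=0$ by [S3, Theorem 1.2], quoted in §1. ∎

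## 5. Proof of Theorem B

For $i\ge1$ put $R_i=\max(1,\lfloor\log\log(i+2)\rfloor)$ and $N_i=2^{R_1+\dots+R_i}$. Then
$$R_i\to\infty,\qquad\log_2N_{i-1}\sim iR_i,\qquad N_{i+2}/N_{i-1}=(\log i)^{O(1)}.$$
For a word $p$, let $p^\infty$ be its two-sided periodic extension, and put $p^{[m]}=p^{\lceil m/|p|\rceil+1}$. The length of $p^{[m]}$ lies in $[m,m+2|p|]$, and it contains every subword of $p^\infty$ of length at most $m$.

### Construction

We define binary words $p_i$. Let $p_j=1$ for $j<i_0$, where $i_0$ is a large integer chosen below. For $i\ge i_0$, the *blocks of level $i$* are the concatenations
$$C_i(a,v)=\prod_{j=a^2}^{\min((a+1)^2-1,\ i-2)}p_j^{[2^vN_{i-1}]},\qquad1\le a\le\sqrt{i-2},\quad0\le v\le R_i.$$
Let $v_i(u)$ be the largest $v\le R_i$ such that $2^v$ divides $u$.

A *slot* of level $i$ is a block padded on each side by $N_{i+2}$ zeros. *Round $t$* of level $i$ is the concatenation of:

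* one slot for each block of level $i-1$, in a fixed order (none if $i=i_0$);
* for $a=1,\dots,\lfloor\sqrt{i-2}\rfloor$, a slot holding $C_i(a,v_i(t+a))$.

Rounds are periodic in $t$ with period $2^{R_i}$. Let $p_i$ be the concatenation of rounds $1,\dots,2^{R_i}$. Every block of level $i$ occurs in a slot of $p_i$.

Let $X\subset\{0,1\}^{\mathbb Z}$ be the closure of the union of the shift orbits of all $p_i^\infty$. It contains the fixed points $0^\infty$ and $1^\infty$.

### Lengths

Assume inductively that $|p_j|\le jR_jN_j$ for $j<i$. Then
$$E:=\sum_{j\le i-2}|p_j|\le2iR_iN_{i-2}=o(iN_{i-1}).$$
We estimate the parts of one round of level $i$.

* The blocks of level $i-1$ have total length at most $2iN_{i-1}+2(R_i+1)E=o(iR_iN_{i-1})$.
* The padding has total length $O(R_i\sqrt i\,N_{i+2})=o(iN_{i-1})$.
* The block $C_i(a,v)$ has length at most $(2a+1)2^vN_{i-1}+e_a$, where $e_a\ge0$ and $\sum_ae_a\le2E$.

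In particular, every slot has length $o(iR_iN_{i-1})$.

The function $2^{v_i(\cdot)}$ has period $2^{R_i}$ and mean $1+R_i/2$. Summation by parts gives, uniformly in $t$ and in integers $0\le A\le\sqrt i$,
$$\sum_{a=1}^A(2a+1)2^{v_i(t+a)}=A^2(1+R_i/2)+O(\sqrt i\,R_i2^{R_i}).$$
The error is $o(i)$. Apply this to the final part of one round and the initial part of the next. The distance from the start of any slot to the start of the corresponding slot in the next round is then at most
$$D_i=(\tfrac12+o(1))\,iR_iN_{i-1}.\tag{2}$$
These estimates do not depend on $i_0$. Choose $i_0$ so that $D_i\le iR_iN_{i-1}$ for all $i\ge i_0$. Then $|p_i|\le2^{R_i}D_i\le iR_iN_i$, which closes the induction.

### The words of $X$

Let $n$ be large. Choose $i\ge i_0+2$ and $1\le v\le R_i$ with
$$2^{v-1}N_{i-1}<n\le2^vN_{i-1}.$$
Let $\mathcal L(C)$ be the set of length-$n$ subwords of $0^nC0^n$. Let $\mathcal L(p,p')$ be the set of length-$n$ subwords of $\cdots ppp\,p'p'p'\cdots$. If $C=\prod_{j=j_1}^{j_2}p_j^{[m]}$ with $m\ge n$, then
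$$\mathcal L(C)=\mathcal L(0,p_{j_1})\ \cup\bigcup_{j_1\le j<j_2}\mathcal L(p_j,p_{j+1})\ \cup\ \mathcal L(p_{j_2},0).\tag{3}$$
Let $\mathcal F$ be the union of the sets $\mathcal L(C)$ over all blocks of levels $i-1$ and $i$.

**Claim.** *For every $k$, all length-$n$ subwords of $p_k^\infty$ lie in $\mathcal F$.*

We use induction on $k$. For $k\le i-2$, the word $p_k^{[N_i]}$ occurs in some $C_i(a,R_i)$, which proves the claim.

For $k\ge i-1$, the padding in $p_k$ has length at least $n$. So it suffices to show $\mathcal L(C)\subset\mathcal F$ for each block $C$ of level $l\in\{k-1,k\}$.

If $l\in\{i-1,i\}$, this holds by definition. If $l=i-2$, then $0^nC0^n$ occurs in $p_{i-2}$, whose padding has length $N_i\ge n$.

If $l\ge i+1$, then (3) applies to $C=C_l(a,v')$. Each term of (3) is of at least one of two kinds.

* All its indices are at most $i-2$. Then the same term occurs in formula (3) for $C_i(a,R_i)$.
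* All its indices are at least $i-2$. The words $p_j$ involved begin and end with $0^n$, so the term consists of subwords of the corresponding $p_j^\infty$. These lie in $\mathcal F$ by induction, since $j\le l-2<k$.

This proves the claim. Thus $\mathcal F$ contains every length-$n$ word of $X$.

### Recurrence in $p_i^\infty$

Each word of $\mathcal F$ appears in a fixed slot of $p_i^\infty$ at least once in every $2^v$ consecutive rounds:

* A block of level $i-1$ appears in every round.
* A block $C_i(a,v')$ with $v'<v$ appears once every $2^{v'+1}\le2^v$ rounds.
* By (3), $\mathcal L(C_i(a,v'))$ is the same for all $v'\ge v$, and one of these blocks appears every $2^v$ rounds.

By (2), every length-$n$ word of $X$ therefore occurs in $p_i^\infty$ with gaps at most
$$2^vD_i+o(iR_iN_{i-1})\le(1+o(1))\,n\,iR_i\le(1+o(1))\,n\log_2n.$$
In particular $X$ has $O(n\log n)$ words of length $n$, so its entropy is zero.

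Given $\varepsilon$, there is $k$ such that agreement on $[-k,n+k)$ implies $d_n\le\varepsilon$. Apply the recurrence bound to words of length $n+2k$. Any sequence is then traced by waiting along a single periodic orbit, and $G(n,\varepsilon)\le(1+o(1))\,n\log_2n$. ∎

## 6. Proof of Theorem D

We use a time change of a linear flow. Weakly mixing analytic time changes go back to Shklover [Sh]; see also [F]. Minimal, uniformly rigid, weakly mixing systems appear in [GM]. To control waiting times, we build the time change from coboundaries whose transfer functions have amplitudes that tend to zero but are not square-summable.

### Construction

Let $U_0\subset\mathbb R^2$ be the open unit disc, and set $n_0=|m_0|=1$. We choose vectors $m_k\in\mathbb Z^2$, open discs $U_k$ with $\overline{U_k}\subset U_{k-1}$, and positive integers $S_k,n_k$. With $\delta_k=4^{-k}/|m_k|$, they are to satisfy:

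1. $|m_k|\ge4^k|m_{k-1}|$.
2. $|m_k\cdot v|<100^{-k}e^{-|m_k|}/n_{k-1}$ for all $v\in U_k$.
3. For all $v\in U_k$, the set $\{(sv,s):0\le s\le S_k\}$ is $\delta_k$-dense in $\mathbb T^2\times\mathbb T$.
4. $n_k>\max(n_{k-1},S_k)$ and $g(n_k)\ge2S_k$.

To do this, take a vector of rational direction in $U_{k-1}$ and a long integer vector $m_k$ orthogonal to it. The inequality in condition 2 holds on a neighbourhood of that vector. In this neighbourhood, and inside $U_{k-1}$, pick $v'$ with $1,v_1',v_2'$ rationally independent. Kronecker's theorem gives $S_k$ such that condition 3 holds on a small disc $U_k$ about $v'$. Then choose $n_k$.

Fix $v\in\bigcap U_k$ and put
$$\psi_k(x)=k^{-1/2}\cos(2\pi m_k\cdot x),\qquad\varphi=1+\sum_{k\ge1}\partial_v\psi_k.$$
By condition 2, $\varphi$ is real-analytic and $\frac12\le\varphi\le2$.

Let $\Phi^t$ be the flow of the vector field $v/\varphi$, and let $f=\Phi^1$. The flow has speed at most $2$ and preserves $\varphi\,dx$. It is ergodic, being a time change of an irrational linear flow. We have $\Phi^{\tau(s,x)}x=x+sv$, where
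$$\tau(s,x)=\int_0^s\varphi(x+uv)\,du=s+\sum_k\big(\psi_k(x+sv)-\psi_k(x)\big).\tag{4}$$

### Waiting times

Let $n_K\le n<n_{K+1}$ and $\Psi=\sum_{k\le K}\psi_k$. Implied constants in this part are absolute.

By condition 1, $\Psi$ varies by $O(4^{-K})$ over distances $\delta_K$. For $0\le u\le2n_{K+1}$,
$$\tau(u,x)=u+\Psi(x+uv)-\Psi(x)+O(K^{-1/2}).\tag{5}$$
Indeed, the term $k=K+1$ in (4) is at most $2K^{-1/2}$ in absolute value, and each later term is $O(100^{-k})$ by condition 2.

Given $x,y$, use condition 3 to choose $s\in[0,S_K]$ such that $x'=x+sv$ is within $\delta_K$ of $y$, and $s$ is within $\delta_K$ of $\Psi(x)-\Psi(y)$ modulo $1$. By (5), $\tau(s,x)$ is within $O(K^{-1/2})$ of its nearest integer $t$. This integer satisfies $0\le t\le2S_K\le g(n)$.

Also by (5), $\tau(u,x')-\tau(u,y)=O(K^{-1/2})$ for $0\le u\le2n$. Since $\partial_u\tau\ge\frac12$, the inverse functions of $\tau(\cdot,x')$ and $\tau(\cdot,y)$ differ by $O(K^{-1/2})$ on $[0,n]$. Hence $d(\Phi^rx',\Phi^ry)=O(K^{-1/2})$ for $0\le r\le n$.

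Finally, $\Phi^rx'=\Phi^{r+\tau(s,x)}x$ is within $O(K^{-1/2})$ of $\Phi^{r+t}x$. So $d_n(f^tx,y)=O(K^{-1/2})$, and $W(n,\varepsilon)\le g(n)$ for all large $n$.

### Weak mixing

Suppose the flow has an eigenvalue $\lambda\ne0$. By ergodicity there is a measurable $F$ with $|F|=1$ such that, for each $s$,
$$F(x+sv)=e^{i\lambda\tau(s,x)}F(x)\quad\text{for a.e. }x.$$
Translations are continuous in $L^2$, so
$$\int e^{i\lambda\tau(s,x)}dx\to1\quad\text{whenever }sv\to0\text{ in }\mathbb T^2.\tag{6}$$

By condition 3, choose $s_k\in[0,S_k]$ with $s_kv$ within $\delta_k$ of $m_k/(2|m_k|^2)$ in $\mathbb T^2$. Then $s_kv$ is within $1/|m_k|\le4^{-k}$ of $0$.

Modulo $1$, the number $m_l\cdot s_kv$ is within $4^{-k}$ of $\frac12$ if $l=k$. If $l\ne k$, it is within $4^{-\max(k,l)}$ of $0$. This follows from condition 1 for $l<k$, and from conditions 2 and 4 for $l>k$.

Choose $K'=K'(K)$ so that $\sigma^2:=2\lambda^2\sum_{k=K}^{K'}1/k\to1$ as $K\to\infty$. Put
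$$s=\sum_{k=K}^{K'}s_k,\qquad V=2\lambda\sum_{k=K}^{K'}\psi_k.$$
Then $sv\to0$ in $\mathbb T^2$. By (4), $\lambda\tau(s,x)=\lambda s-V(x)+O(K4^{-K})$ uniformly in $x$. So (6) gives $|\int e^{iV}|\to1$.

On the other hand, $\int V=0$ and $\int V^2=\sigma^2$. Since $|m_{k+1}|>3|m_k|$, a signed sum of four of the vectors $m_k$ vanishes only if its terms cancel in pairs. Hence $\int V^4\le3\sigma^4$. Using $\cos u\le1-u^2/2+u^4/24$, we get
$$\Big|\int e^{iV}\Big|^2=\iint\cos\big(V(x)-V(y)\big)\,dx\,dy\le1-\sigma^2+\tfrac12\sigma^4\longrightarrow\tfrac12.$$
This contradiction shows that the flow is weakly mixing. Therefore so is its time-one map $f$. ∎
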